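# The Voronoi Diagram of Four Lines in ℝ³: A Corrected Classification Without Computer Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadopoulou and Wang classified the Voronoi diagrams of four lines in general position by a computer search. In the absence of full twists they report 15 topologies, all with at most six vertices and no bounded face. We show that this statement is false, and prove the corrected one by hand. Without full twists the farthest diagram has 18 topologies, in one-to-one correspondence with its maps of unbounded features. Two of them have eight vertices and a bounded hexagonal face. The nearest diagram has 15 topologies, which are not the 15 reported. Every other diagram arises from these by inserting full twists. The proof shows that nine signs determine the diagram up to full twists, and finds the remaining vertices by a signed count at infinity.

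## 1 Introduction

A set of lines in ℝ³ defines two subdivisions of space. The *nearest Voronoi diagram* (NVD) groups points by their closest line, and the *farthest Voronoi diagram* (FVD) by their most distant one. For $n$ lines, the worst-case complexity of the nearest diagram lies between $\Omega(n^2)$ [1] and $O(n^{3+\varepsilon})$ [11]. Better upper bounds are known under restrictions, such as few orientations [6] or a single ruling of a quadric [10].

Everett, Lazard, Lazard and Safey El Din [3] described the diagram of three lines. Barequet, Papadopoulou and Suderland [2] studied the unbounded features of the farthest diagram. Papadopoulou, Suderland and Wang [8] construct that diagram inwards from them.

Four lines form the smallest case with vertices. Papadopoulou and Wang [9] identified a local structure in this case, the *full twist*. Their Theorem 1 says that without full twists each diagram has 15 topologies, of which $1,3,5,6,0$ have $0,2,4,6,8$ vertices. It also says that all faces are unbounded, and that nearest and farthest topologies correspond one-to-one. Their proof runs a program over tuples of curve configurations and matches the surviving tuples with plotted examples.

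**Contribution.** We give a simpler proof of the classification. It cannot be a proof of the statement in [9], because that statement is false: Section 6 gives four lines in general position with eight vertices and no full twist. We prove the following complete replacement.

**Theorem 1.** *For four lines in general position without full twists, the following hold.*

1. *The farthest diagram has exactly 18 topologies, counted in Table 1. They are in one-to-one correspondence with the maps of its unbounded features.*
2. *The topology of the farthest diagram determines that of the nearest diagram. Three pairs of farthest topologies share their nearest topology, and there are no other coincidences.*
3. *If there are more than two vertices, there is a twist.*
4. *With at most six vertices, all faces of both diagrams are unbounded. With eight, each diagram has exactly one bounded face, a hexagon.*
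5. *All vertices of the nearest diagram lie in one component of its 1-skeleton.*

| Number of vertices | 0 | 2 | 4 | 6 | 8 |
|---|---|---|---|---|---|
| Farthest topologies | 1 | 3 | 6 | 6 | 2 |
| Nearest topologies | 1 | 2 | 5 | 5 | 2 |

*Table 1. Topologies without full twists.*

**Theorem 2.** *The two diagrams of any four lines in general position arise from those of Theorem 1 by successively inserting full twists. In each diagram, an insertion creates a bounded face with two vertices and splits one face in two. There are at most eight vertices.*

We assign to the lines a *type*, made of nine signs. Moving the lines within a type only creates and cancels full twists. A signed count of the unbounded edges gives a formula for the vertices that cannot be cancelled, and five short calculations show that all others can be avoided. No result of [9] is used. The only result on Voronoi diagrams that we quote is Fact 3 below.

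Several ingredients are borrowed. Twists and the map of unbounded features are from [9], and our star and triangle types are its two cases for the unbounded nearest edges. Lemma 5 refines the ray property and the "vertices of anomaly" of [2]. The middle branch is from [3], and an orientation of trisectors like ours appears in [8]. Linking signs are classical invariants of skew lines [12], and comparing sums of side lengths is standard for polygon spaces [5]. Cancelling a full twist is an instance of a dipole move [4].

## 2 Preliminaries

Let $L=\{\ell_1,\ell_2,\ell_3,\ell_4\}$. The letters $i,j,k,l$ denote $1,2,3,4$ in some order, and $ijkl$ is *even* if it is an even permutation. As in [9], *general position* means:

- **(G1)** the lines are pairwise skew, and no three are parallel to a plane;
- **(G2)** no sphere touches the four lines at coplanar points;
- **(G3)** no choice of their unit direction vectors is cocircular.

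The *bisector* $B_{ij}$ consists of the points equidistant from $\ell_i,\ell_j$. The *trisector* $T_l$ consists of the points equidistant from the three lines other than $\ell_l$. Thus $B_{ij}$ contains $T_k$ and $T_l$.

**Fact 3** ([3, Theorem 1]). *The trisector of three pairwise skew lines, not parallel to a common plane, consists of four disjoint smooth unbounded curves, called branches.*

A *vertex* is a point equidistant from all four lines. The vertices cut $T_l$ into edges. An edge is an *N-edge*, belonging to the NVD, if $\ell_l$ is farther than the other three lines along it. Otherwise it is an *F-edge*, belonging to the FVD.

A pair of vertices is a *twist* if it is consecutive on at least two trisectors, and a *full twist* if it is consecutive on all four. The *map of unbounded features* $\Gamma$ is the trace of the FVD on a large sphere, with each face labelled by its line.

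Two diagrams have the same *topology* if, after relabelling the lines, a homeomorphism of ℝ³ takes each region to the corresponding region. Maps are compared in the same way. The vertices, edges and faces of $\Gamma$ are the ends of the closed edges, faces and cells of the FVD. Hence the topology of the FVD determines $\Gamma$.

### 2.1 Algebraic framework and types

Write $\ell_i=p_i+\mathbb Ru_i$ with $|u_i|=1$ and $p_i\perp u_i$. Put $t_i=u_i\cdot x$ and
$$g_i(x)=|x|^2-d(x,\ell_i)^2=t_i^2+2p_i\cdot x-|p_i|^2 .$$
Then $\nabla g_i=2q_i$, where $q_i$ is the point of $\ell_i$ closest to $x$.

By (G1), we can orient the lines in a unique way so that
$$\sum a_iu_i=0\ \text{ with all } a_i>0,\qquad \det(u_1,u_2,u_3)>0 .$$
Then $\det(u_i,u_j,u_k)>0$ for every even $ijkl$. By the triangle inequality, $a_l<a_i+a_j+a_k$.

Condition (G3) says that $\pm a_1\pm a_2\pm a_3\pm a_4\ne0$. So the system
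$$g_1=g_2=g_3=g_4 \tag{1}$$
has no solution at infinity. By Bézout's theorem it has eight complex solutions, counted with multiplicity (compare [6]). The real solutions are the vertices, and (G2) says that they are simple.

Call the pair $ij$ *heavy* if $a_i+a_j>a_k+a_l$, and *light* otherwise. The three heavy pairs form a *star* or a *triangle*. The *root* is the centre of the star, or the index outside the triangle. Next, put $v_i=a_iu_i$ and
$$w_{ij}=\det(p_i-p_j,v_i,v_j),\qquad \epsilon_{ij}=\epsilon_{ji}=\operatorname{sgn}w_{ij}.$$
The *type* of $L$ consists of the heavy pairs and the six signs $\epsilon_{ij}$.

A line $\ell_i$ is *uniform* if $\epsilon_{ij}=\epsilon_{ik}=\epsilon_{il}$. Otherwise one of these signs, say $\epsilon_{ij}$, differs from the other two, and we call $\ell_j$ the *partner* of $\ell_i$.

**Lemma 4.** *Every star or triangle occurs with every nonconstant choice of signs, and no other type occurs. The quadruples of a given type that satisfy (G1) and (G3) form a connected open set, in which (G2) holds densely. Up to relabelling and reflection there are 18 types.*

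*Proof.* The $v_i$ are the sides of a nonplanar quadrilateral. Up to rotation, it is determined by the $a_i$, the diagonal $|v_1+v_2|$, and the dihedral angle in $(0,\pi)$ at that diagonal. These numbers are restricted only by triangle inequalities and the choice of heavy pairs. They therefore range over a nonempty open convex set.

Fix the $v_i$. The linear map $(p_i)\mapsto(w_{ij})$ has an 8-dimensional domain. Its kernel consists of pairwise intersecting lines. These are concurrent, so the kernel has dimension 3. Also
$$\sum_{i<j}w_{ij}=\sum_i\det\Big(p_i,v_i,\sum_m v_m\Big)=0 .$$
So the image is the hyperplane $\sum w_{ij}=0$, and the positions with given nonconstant signs form a nonempty open convex set. This proves existence and connectedness.

Quadruples violating (G2) depend on only 15 of the 16 parameters: a sphere (4), a circle on it (3), four points on the circle (4), and four tangent directions (4). This proves density.

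The reflection $x\mapsto-x$ reverses all the signs. Up to isomorphism and complement, there are five graphs on four vertices that are neither empty nor complete. They give the classes A–E of Table 2. Up to the same symmetries they have nine choices of root, each with a star and a triangle. ∎

| Class | Pairs with $\epsilon_{ij}=+$ | Root | $V$, star | $V$, triangle | $(\mu,\lambda)$ |
|---|---|---|---|---|---|
| A | 34 | 1 | 8 | 6 | (2,0) |
| | | 4 | 6 | 8 | (2,1) |
| B | 12, 13, 14, 34 | 1 | 4 | 6 | (1,1) |
| | | 2 | 4 | 6 | (1,2) |
| | | 4 | 6 | 4 | (1,0) |
| C | 12, 34 | 4 | 2 | 2 | (0,1) |
| D | 12, 14, 24 | 3 | 0 | 6 | (1,3) |
| | | 4 | 4 | 2 | (1,0) |
| E | 12, 13, 24 | 4 | 4 | 4 | (0,1) |

*Table 2. The 18 types. Here $\mu$ counts the uniform lines, and $\lambda$ the lines whose partner is the root. The vertex number $V$ is found in Section 5.*

We write B4s and B4t for the star and triangle types of class B with root 4, and so on. Note that $\ell_4$ is not uniform in any of the five classes.

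## 3 Some combinatorial results on cells and branches

Let $\Sigma_i$ be the circle of unit vectors orthogonal to $u_i$. For $x\notin\ell_i$, let $\nu_i(x)\in\Sigma_i$ be the direction of $x-q_i$. Let $n_{ij}\in\Sigma_i$ be the direction of $\epsilon_{ij}\,u_i\times u_j$.

**Lemma 5.** *If $d(x,\ell_i)\ge d(x,\ell_j)$, then $\nu_i(x)\neq n_{ij}$. The nearest region of $\ell_i$ is a topological solid cylinder, with ends $t_i\to\pm\infty$. Its farthest region consists of three topological half-spaces, one for each arc of $\Sigma_i\setminus\{n_{ij},n_{ik},n_{il}\}$.*

*Proof.* Consider the ray $q+r\nu$ with $q\in\ell_i$ and $\nu\in\Sigma_i$. On it, $g_j-g_i$ is a polynomial in $r$ with quadratic term $(u_j\cdot\nu)^2r^2$, and it is negative at $r=0$. If $\nu\perp u_j$, its slope is $2(p_j-p_i)\cdot\nu\ne0$.

So it has exactly one positive zero $r_j$, unless $\nu=n_{ij}$. In that case it has none, and we set $r_j=\infty$. The function $r_j(q,\nu)$ is continuous. The two regions are $\{r\le\min_j r_j\}$ and $\{r\ge\max_j r_j\}$. ∎

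For even $ijkl$, let $\sigma_i^l$ be the shorter open arc of $\Sigma_i$ between $n_{ij}$ and $n_{ik}$. It is given by $\operatorname{sgn}t_j=-\epsilon_{ik}$ and $\operatorname{sgn}t_k=\epsilon_{ij}$. The three arcs $\sigma_i^j,\sigma_i^k,\sigma_i^l$ distinguish the three farthest cells of $\ell_i$.

The projective closure of $T_l$ crosses the plane at infinity transversally, at the four points $t_i^2=t_j^2=t_k^2$. So $T_l$ has eight *ends*, one for each sign vector $(s_i,s_j,s_k)$ of $(t_i,t_j,t_k)$.

For even $ijkl$, orient $T_l$ by
$$\tau_l=(q_j-q_i)\times(q_k-q_i).$$
This vector is nonzero, since three distinct points of a sphere are not collinear. The derivative of $g_l-g_i$ along $\tau_l$ is $2\det(q_j-q_i,q_k-q_i,q_l-q_i)$, which is the same for all even $ijkl$. Its sign at a vertex is the *sign* of that vertex. On every trisector, a positive vertex leads from an N-edge to an F-edge, and a negative vertex does the opposite.

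**Lemma 6.** *Let $ijkl$ be even.*

*(a) An end of $T_l$ is final if $s_is_js_k=+$, and initial otherwise.*

*(b) An end lies on an F-edge exactly if its three signs are equal, or its odd sign is $s_m$ and the pair $ml$ is light. At such an end, $t_l$ has the sign opposite to the majority.*

*(c) The two ends with*
$$s_j=-\epsilon_{ik},\qquad s_k=\epsilon_{ij} \tag{2}$$
*belong to one branch $T_l^i$. It is the only branch on which $\nu_i\in\sigma_i^l$. Permuting $i,j,k$ cyclically gives $T_l^j$ and $T_l^k$. The remaining branch $T_l^0$ has the ends $\pm(\epsilon_{jk},\epsilon_{ik},\epsilon_{ij})$.*

*(d) On $B_{ij}$, the branch $T_l^0$ separates $T_l^k$ from $T_l^i$ and $T_l^j$.*

*Proof.* Along an end, $x/|t_i|$ tends to the vector $d$ with $u_m\cdot d=s_m$ for $m\ne l$.

(a) The vector $\tau_l/t_i^2$ tends to $(s_ju_j-s_iu_i)\times(s_ku_k-s_iu_i)$. Its inner product with $s_iu_i$ is $s_is_js_k\det(u_i,u_j,u_k)$.

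(b) The end is an F-end exactly if $|u_l\cdot d|>1$. Now use $a_l\,u_l\cdot d=-(a_is_i+a_js_j+a_ks_k)$, and the fact that each $a_m$ is less than the sum of the other three.

(c) By Lemma 5, $\nu_i$ avoids $n_{ij}$ and $n_{ik}$ on $T_l$. So each branch has $\nu_i\in\sigma_i^l$ everywhere or nowhere. At an end, $\nu_i$ tends to the direction of $d-s_iu_i$. On this vector $t_j$ and $t_k$ have signs $s_j$ and $s_k$, because $|u_i\cdot u_m|<1$ for $m\neq i$. Exactly two ends satisfy (2), so they belong to one branch. The three pairs of ends so obtained are disjoint, and they leave the two stated ends.

(d) The equation $g_i=g_j$ is linear with nonzero slope in the direction $u_i\times u_j$. So $(t_i,t_j)$ are global coordinates on $B_{ij}$, and each quadrant contains two ends of $T_l$. The ends of $T_l^0$ lie in opposite quadrants, and those of $T_l^k$ fill a third. The fourth quadrant contains one end each of $T_l^i$ and $T_l^j$. ∎

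The *word* of a branch is the sequence of its vertices. The sixteen words, up to renaming the vertices, form the *word system* of $L$.

**Lemma 7.** *The type and the word system determine the topologies of both diagrams. Moreover, two nearest diagrams have the same topology if some isomorphism of their 1-skeleta preserves the trisector of each edge and, on each $B_{ij}$, the pairing of the N-ends with equal $(s_i,s_j)$.*

*Proof.* In the plane $B_{ij}$, four ends of $T_k\cup T_l$ run in each diagonal direction $(s_i,s_j)$. Along them,
$$|t_i|-|t_j|\to-(p_i-p_j)\cdot d .$$
The four vectors $d$ differ by multiples of $u_i\times u_j$, and these are nonzero by (G3). So the four limits are distinct. By Lemma 4, the cyclic order of the sixteen ends depends only on the type.

Far out on the coordinate axes, $\ell_k$ and $\ell_l$ are both nearer than $\ell_i$, and crossing an end reverses one of these two comparisons. So the cyclic order tells which gaps between ends belong to which diagram. In particular, each diagonal direction has either no N-end, or two N-ends that enclose a gap of the NVD.

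All branches are unbounded, so every face on $B_{ij}$ is a disc. Its boundary is traced by following edges of the diagram, switching between $T_k$ and $T_l$ at each vertex, and crossing gaps at infinity. Hence, in either statement of the lemma, the isomorphism of 1-skeleta extends over the faces. It then extends over the cells by Lemma 5, since a homeomorphism of the boundary of a half-space or a solid cylinder extends to its interior. ∎

## 4 Twists

Call a full twist *balanced* if it reads $uv$ in two words and $vu$ in the other two. Its vertices have opposite signs, so they are joined by two N-edges and two F-edges. To *cancel* it, delete both letters from the four words.

**Lemma 8.** *Cancelling balanced twists for as long as possible gives a word system that depends only on the type.*

*Proof.* First, the result does not depend on the order of cancellation. Cancellations of disjoint pairs commute. If $\{u,v\}$ and $\{v,w\}$ are both full twists, then $u,v,w$ are consecutive on all four trisectors. Either cancellation leaves one letter in their place, so the two results agree up to renaming. Newman's lemma [7] says that a terminating, locally confluent reduction has unique results, and it applies here.

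Now let $L_0$ satisfy (G1) and (G3), but not necessarily (G2). Let $L$ be a nearby quadruple in general position. The projective trisectors of $L_0$ are smooth and transversal to the plane at infinity, so those of $L$ differ from them by a small smooth isotopy.

System (1) has no solution at infinity. So the vertices of $L$ form clusters near the finitely many vertices of $L_0$. Each cluster is a contiguous block in four words, at the place of its vertex $x_0$. It has odd size exactly if $g_4-g_1$ changes sign at $x_0$ along the trisector $T_4$ of $L_0$.

If the points $q_m$ at $x_0$ are not coplanar, the cluster is a single vertex. Otherwise they lie on a circle, and so they form a convex quadrilateral. The four vectors $\tau_l$ are then normal to its plane, two pointing each way. Near $x_0$, the height above this plane increases along two trisectors and decreases along the other two. The cluster is therefore read in one order in two words, and in the reverse order in the other two. Cancelling balanced twists reduces it to one letter or none.

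So all quadruples in general position near $L_0$ reduce to one common system. The result of cancellation is thus locally constant, and Lemma 4 makes it constant on the type. ∎

## 5 Identifying the Voronoi topologies by counting

### 5.1 The vertices that cannot be cancelled

The *code* of a vertex is the four-digit string whose $l$-th digit $m$ names the branch $T_l^m$ through it. By Lemma 6(c), the positions of the digit $i$ identify the farthest cell of $\ell_i$ at the vertex. The two vertices of a full twist have equal codes.

Let $c(L)$ be the formal sum of the codes of all vertices, each with its sign. Let $\pi_l$ be the linear map that replaces every digit $l$ by $0$.

For a nonempty proper subset $S$ of $\{1,2,3,4\}$, let $s_m=+$ exactly for $m\in S$. Let $b_S$ be the string whose $l$-th digit names the branch of $T_l$ with end $(s_i,s_j,s_k)$. It is read off from (2). Put $e_S=b_S-b_{\bar S}$, where $\bar S$ is the complement of $S$.

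Along an F-edge of $T_l$, the farthest cells of $\ell_i,\ell_j,\ell_k$ do not change. So if the edge joins two vertices, their codes agree under $\pi_l$.

At an F-end we have $|u_l\cdot d|>1$, so the argument of Lemma 6(c) applies to $t_l$ as well. The three cells there are therefore those recorded by $\pi_lb_S$, where $S=\{m:t_m>0\}$.

Every F-edge runs from a positive vertex or an initial end to a negative vertex or a final end. Summing over the F-edges of $T_l$, and using Lemma 6(a,b), gives
$$\pi_l\,c(L)=\pi_l\Big(-e_l+\sum_{k:\ kl\text{ light}}e_{kl}\Big),\qquad l=1,2,3,4. \tag{3}$$

We view a sum of codes as a four-dimensional array, whose $i$-th index is the set of positions of the digit $i$. Then $\pi_l$ sums over the $l$-th index. We use the following elementary bound.

> **(∗)** A nonzero $n$-dimensional array whose sums along all axes vanish has at least $2^n$ nonzero entries.

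Indeed, at least two parallel slices are nonzero, and each is such an array of dimension $n-1$.

**Lemma 9.** *If $\ell_4$ is not uniform, then*
$$c(L)=\pi_4(-e_4+e_{14}+e_{24}+e_{34})-\sum_{k:\ k4\text{ heavy}}e_{k4}. \tag{4}$$

*Proof.* We show that the right side solves (3), and then that the solution is unique.

Suppose first that $14,24,34$ are light, and let $R_l$ be the right side of (3). We claim that $R_1,R_2,R_3$ contain no digit 4. By cyclic symmetry it suffices to treat
$$R_3=\pi_3(b_{34}-b_3)-\pi_3(b_{12}-b_{124}).$$
Each bracket compares two sign vectors that differ only in $s_4$ and have $s_1=s_2=-s_3=\sigma$ for some sign $\sigma$. The two strings have the same last digit, and they have the digit 4 in the same positions. By (2), the digit 4 occurs

- in position 1 if and only if $\epsilon_{24}=\epsilon_{34}=\sigma$;
- in position 2 if and only if $\epsilon_{14}=\epsilon_{34}=-\sigma$;
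- in position 3 if and only if $\epsilon_{14}=-\sigma$ and $\epsilon_{24}=\sigma$.

Since $\ell_4$ is not uniform, any occurrence implies the third condition. By (2), that condition also excludes the digit 2 from position 1 and the digit 1 from position 2. The two strings then agree under $\pi_3$, and the bracket vanishes. This proves the claim.

Now $R_4=\pi_4c(L)$ is the right side of (4), and $\pi_lR_4=\pi_4R_l=R_l$ for all $l$. So (4) solves (3) in this case. By Lemma 4, this case occurs for every nonconstant choice of signs.

Making $k4$ heavy removes $e_{k4}$ from the sums in (3) for $T_k$ and $T_4$. It adds $e_{ij}=-e_{k4}$ to the other two sums. So (4) solves (3) for all heavy pairs.

Expanding (4) shows that it has at most eight terms. Indeed, it is $\pi_4(-e_4)$ plus one of $\pi_4e_{k4}$ or $\pi_4e_{k4}-e_{k4}$ for each $k$. We need the lemma only for the five labelled classes, and for these Table 3 below lists the terms. It shows eight terms only in class A, where they use three different position sets for the digit 1.

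The sum $c(L)$ also has at most eight terms. If the two sums differed, (∗) would force both to have eight terms with disjoint supports. Their difference would then have three nonzero slices, hence at least 24 entries. This is impossible. ∎

We now evaluate (4). Rule (2) gives the following strings.

| | $b_{123}$ | $b_4$ | $b_{14}$ | $b_{23}$ | $b_{24}$ | $b_{13}$ | $b_{34}$ | $b_{12}$ |
|---|---|---|---|---|---|---|---|---|
| A | 4120 | 2410 | 2313 | 4142 | 2441 | 3123 | 0012 | 0021 |
| B | 4313 | 2142 | 2120 | 4410 | 2102 | 3301 | 0441 | 0313 |
| C | 4101 | 2402 | 2323 | 4141 | 2442 | 3113 | 0000 | 0000 |
| D | 3411 | 4322 | 4043 | 3011 | 0322 | 0443 | 2320 | 3110 |
| E | 3043 | 4022 | 4400 | 3300 | 0022 | 0011 | 2121 | 3443 |

Substituting them in (4) gives Table 3. Letters $P$ denote positive terms and letters $M$ negative ones. *A letter with a subscript is present exactly when that pair is heavy.*

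| | Positive | Negative |
|---|---|---|
| A | $P$=0120, $P'$=2001, $P_{14}$=4142, $P_{23}$=2313, $P_{12}$=0012 | $M$=2010, $M'$=0102, $M_{13}$=3123, $M_{24}$=2441, $M_{12}$=0021 |
| B | $P$=0001, $P_{14}$=4410, $P_{23}$=2120, $P_{34}$=0313 | $M$=0010, $M_{13}$=3301, $M_{24}$=2102, $M_{34}$=0441 |
| C | $P_{14}$=4141, $P_{23}$=2323 | $M_{13}$=3113, $M_{24}$=2442 |
| D | $P_{12}$=2320, $P_{14}$=3011, $P_{24}$=0443 | $M_{12}$=3110, $M_{14}$=4043, $M_{24}$=0322 |
| E | $P$=0000, $P_{12}$=2121, $P_{34}$=3443 | $M_{13}$=0011, $M_{24}$=0022, $M_{14}$=4400, $M_{23}$=3300 |

*Table 3. The terms of (4).*

The number of terms is the entry $V$ of Table 2. So every quadruple has at least $V$ vertices.

**Lemma 10.** *Every type contains a quadruple in general position with exactly $V$ vertices.*

The proof consists of five calculations, given in Appendix A.

The vertices of such a quadruple are exactly those of Table 3. Their codes are distinct, so there is no full twist. The codes tell which letters form each word, and three rules give their order:

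- the signs alternate;
- the first letter is positive exactly if the initial end is an N-end, which Lemma 6 decides;
- on $T_l$, a positive letter and its successor have codes that agree under $\pi_l$.

These rules force Table 4, with one exception. In class A with $12$ heavy, they also allow the blocks $P_{12}M'$ and $PM_{12}$ on $T_1^0$ to be exchanged, and likewise $P_{12}M$ and $P'M_{12}$ on $T_2^0$. Apply Lemma 6(d) to $T_3$ on $B_{24}$ and on $B_{14}$. It places $M'$ between $P_{12}$ and $P$, and $P'$ between $M$ and $M_{12}$. This fixes both orders.

| | $T_1$ | $T_2$ | $T_3$ | $T_4$ |
|---|---|---|---|---|
| A | $P_{12}M'PM_{12}$, $M_{24}P'MP_{23}$ | $P_{12}MP'M_{12}$, $M_{13}PM'P_{14}$ | $M'P'$, $P_{23}MP_{12}$, $M_{12}PM_{13}$, $M_{24}P_{14}$ | $MP$, $M_{12}P'M_{24}$, $P_{14}M'P_{12}$, $M_{13}P_{23}$ |
| B | $M_{34}PMP_{34}$, $M_{24}P_{23}$ | $MP$, $P_{23}M_{24}$, $M_{13}P_{34}$, $M_{34}P_{14}$ | $M_{24}PM_{13}$, $P_{34}MP_{14}$ | $P_{14}MP_{23}$, $M_{13}PM_{34}$ |
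| C | $M_{24}P_{23}$ | $M_{13}P_{14}$ | $M_{24}P_{14}$ | $M_{13}P_{23}$ |
| D | $M_{24}P_{24}$, $P_{14}M_{12}$ | $M_{14}P_{14}$, $P_{12}M_{24}$ | $M_{12}P_{14}$, $M_{24}P_{12}$, $M_{14}P_{24}$ | $M_{12}P_{12}$, $P_{24}M_{14}$ |
| E | $M_{24}PM_{13}$, $M_{23}P_{34}$ | $M_{13}PM_{24}$, $M_{14}P_{34}$ | $M_{14}PM_{23}$, $M_{24}P_{12}$ | $M_{23}PM_{14}$, $M_{13}P_{12}$ |

*Table 4. The words that can have more than one letter. Absent letters are to be deleted. An $M$ followed by a $P$ is a bounded N-edge, and a $P$ followed by an $M$ is a bounded F-edge.*

### 5.2 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* By Lemmas 8 and 10, every quadruple without full twists has the word system of Table 4, and every type contains such a quadruple. By Lemma 7, each type gives exactly one topology of each diagram.

**Item 1.** It remains to show that the 18 maps $\Gamma$ are distinct. By Lemma 6(b), the number of F-ends of $T_l$ gives the number of heavy pairs containing $l$. So $\Gamma$ determines the heavy pairs.

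The planes $t_j=0$, $t_k=0$, $t_l=0$ cut $\Sigma_i$ into six sectors. Consider a sector whose odd sign is that of $t_j$. By Lemma 6(b), it contains the limit of $\nu_i$ for two F-ends if $ij$ is light, and for three if $ij$ is heavy.

If $\ell_i$ is uniform, each of its three arcs consists of two sectors, so its faces in $\Gamma$ have at least four vertices. If its partner is $\ell_j$, two of its arcs are single sectors, with odd signs $t_k$ and $t_l$. The corresponding faces have two or three vertices, according as $ik$ and $il$ are light or heavy.

Thus $\Gamma$ shows which lines are uniform, and whether each other line forms a heavy pair with its partner. For a line other than the root, this tells whether its partner is the root. So $\Gamma$ determines $(\mu,\lambda)$.

By Table 2, only B4 versus D4 and C4 versus E4 remain. In each case the two stars, and likewise the two triangles, have different values $V\le6$.

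Whether an end is initial or final is given by the cyclic order of the three labels around its vertex in $\Gamma$. So if the two maps were isomorphic, the two arrays $c$, indexed by cells, would have equal sums along all axes, up to one common sign. By (∗), they would then agree up to that sign, contradicting the different values of $V$.

**Item 2.** In each of the pairs
$$(\text{C4t},\text{D4t}),\qquad(\text{B4t},\text{E4t}),\qquad(\text{A1t},\text{B1t}),$$
the two types differ by reversing the three signs $\epsilon_{ir}$ at the root $r$. Match the vertices whose codes agree outside position $r$. By Table 4, this matches the words on the three trisectors other than $T_r$, and it matches the N-edges of $T_r$.

The trisector $T_r$ has no N-ends. By (2), the end $(s_i,s_j,s_r)$ of a branch of another trisector becomes $(-s_i,-s_j,s_r)$. This change preserves the N-ends and their pairing. By Lemma 7, the two nearest diagrams have the same topology.

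The resulting 15 nearest diagrams are distinct. The numbers of N-ends on the trisectors are $6,2,2,2$ for a star and $0,4,4,4$ for a triangle. After comparing $V$ as well, three groups remain, and we compare their graphs of bounded N-edges.

- *Triangles with $V=6$.* The graph is a hexagon for D3t, and a 4-cycle with two pendant edges for A1t. It has seven edges for B2t.
- *Stars with $V=6$.* The graph has seven edges for A4s and six for B4s.
- *Stars with $V=4$.* The graph is a 4-cycle for B2s, and a path for B1s, D4s and E4s.

In the last three types, exactly one whole branch is an N-edge, namely $T_1^2$, $T_4^0$ and $T_4^1$ respectively. The superscript is a topological invariant. Indeed, $T_l^0$ joins the two ends of each adjacent region, while $T_l^i$ does so only for the region of $\ell_i$. The middle edge of the path lies on $T_2$, $T_3$ and $T_3$ respectively. So the superscript equals the index of that trisector for B1s, is zero for D4s, and is neither for E4s.

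**Item 3.** Lines without twists have no full twists, so Table 4 applies. It shows a twist in every type with $V\ge4$:

- in A, $\{P_{23},M\}$ or $\{P_{14},M'\}$;
- in B, $\{P,M\}$;
- in D, one of $\{P_{14},M_{12}\}$, $\{P_{12},M_{24}\}$, $\{P_{24},M_{14}\}$;
- in E, $\{P,M_{13}\}$ or $\{P,M_{24}\}$.

**Item 4.** A bounded face corresponds to a cycle of N-edges, or of F-edges, that uses only two trisectors. Table 4 contains exactly two such cycles, both in class A with $12$ heavy. They are the N-hexagon $M'P'M_{12}PMP_{12}$ on $T_3\cup T_4$, and the F-hexagon $P_{12}M'PM_{12}P'M$ on $T_1\cup T_2$.

**Item 5.** We list the N-edges that connect the vertices.

- In A, every vertex lies on or is adjacent to the cycle $PM'P'M$.
- In B, every other vertex is adjacent to an endpoint of the edge $MP$.
- In C, the two vertices are adjacent.
- In D, the vertices present form a connected part of the cycle $M_{12}P_{12}M_{24}P_{24}M_{14}P_{14}$.
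- In E, the vertex $P$ is adjacent to both negative vertices, and one of these is adjacent to the remaining vertex. ∎

*Proof of Theorem 2.* By Lemmas 8 and 10, cancelling balanced twists reduces the word system to that of Table 4. Consider one cancellation. On each bisector, the two edges of the twist bound a disc. This disc is a face, because all branches are unbounded.

Cancelling pulls the two curves apart across the disc. It removes the disc and merges the two faces that touch its corners. These faces were distinct, since the merged face is again bounded by unbounded curves and so is simply connected.

On the bisector carrying both N-edges, the disc belongs to the NVD and the merged faces belong to the FVD. On the bisector carrying both F-edges, the roles are exchanged. On the other four bisectors, no face of either diagram is removed or merged. Reversing the cancellations gives the theorem. The bound of eight vertices was shown in Section 2.1. ∎

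## 6 Examples and concluding remarks

**Example 1: eight vertices and no full twist.** Take the lines through
$$(0,0,1),\quad(0,0,-1),\quad(3,2,0),\quad(2,1,0)$$
with respective directions
$$v_1=(2,2,0),\quad v_2=(1,-1,0),\quad v_3=(-3,-3,-1),\quad v_4=(0,2,1).$$
In the parameters of [9], this is $(1,3,2,3,3,2,1,0,2)$.

The $v_i$ sum to zero and have lengths $\sqrt8,\sqrt2,\sqrt{19},\sqrt5$. So the heavy pairs are $13,23,34$. Also
$$(w_{12},w_{13},w_{14},w_{23},w_{24},w_{34})=(-8,2,2,1,1,2).$$
Thus (G1) and (G3) hold, and the type is A1s up to symmetry.

By Lemma 9, nearby quadruples in general position have eight vertices with distinct codes. No two of these can belong to one cluster in the proof of Lemma 8. So our lines have eight distinct vertices, which must be simple solutions of (1), and (G2) holds. The codes are distinct, so there is no full twist. This contradicts Theorems 1 and 2 of [9].

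**Example 2: the hexagon in coordinates.** In the family of Appendix A, take $\kappa=2$, $\beta=5$, $\gamma=1$ and $x_0=z_0=0$. On $B_{12}$, which is the surface $y=-xz/10$, the farthest diagram is given by
$$(125-2z^2)x^2+20\,|25-z^2|\,|x|<75(80-z^2).$$
As a quadratic in $|x|$, this has discriminant $500(2z^4-211z^2+6500)>0$. So the face containing the origin is bounded. Its six corners are $(x,z)=(0,\pm\sqrt{80})$ and $(\pm\sqrt{55},\pm5)$. These lines violate (G3). The face survives small perturbations into general position, and these have type A1s or A4t.

**Comparison with [9].** Evaluating the nine signs for the examples I–XV of [9] gives, in order,

> D3s, C4s, C4t, D4t, E4t, B2s, E4s, D4s, B1s, A4s, B2t, A1t, B1t, D3t, B4s.

The missing types are B4t, with four vertices, and A1s and A4t, with eight.

The search in [9] never adds a pair of crossings across an NVD or FVD face, because this creates a full twist. Later crossings can destroy that twist, however. In Example 2, the two middle branches cross at $(0,\pm\sqrt{80})$, and the four other corners separate these two crossings. This appears to be how the eight-vertex types were lost. We have not examined the program, and we do not know why B4t is absent.

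In conclusion, the diagrams of four lines are determined, up to full twists, by six determinant signs and three comparisons of sums of lengths. No polynomial system has to be solved to find the underlying topology.

## References

1. B. Aronov. A lower bound on Voronoi diagram complexity. *Inform. Process. Lett.* 83, 2002.
2. G. Barequet, E. Papadopoulou, M. Suderland. Unbounded regions of high-order Voronoi diagrams of lines and line segments in higher dimensions. *Discrete Comput. Geom.* 72, 2024.
3. H. Everett, D. Lazard, S. Lazard, M. Safey El Din. The Voronoi diagram of three lines. *Discrete Comput. Geom.* 42, 2009.
4. M. Ferri, C. Gagliardi. Crystallisation moves. *Pacific J. Math.* 100, 1982.
5. M. Kapovich, J. Millson. On the moduli space of polygons in the Euclidean plane. *J. Differential Geom.* 42, 1995.
6. V. Koltun, M. Sharir. 3-dimensional Euclidean Voronoi diagrams of lines with a fixed number of orientations. *SIAM J. Comput.* 32, 2003.
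7. M. H. A. Newman. On theories with a combinatorial definition of "equivalence". *Ann. of Math.* 43, 1942.
8. E. Papadopoulou, M. Suderland, Z. Wang. A collapse process for farthest Voronoi diagrams of lines in three dimensions. ISAAC 2026; arXiv:2609.29865.
9. E. Papadopoulou, Z. Wang. The Voronoi diagram of four lines in ℝ³. SoCG 2026, LIPIcs 367, article 84; arXiv:2603.19836.
10. E. Park, K. Han. Quadratic complexity of Voronoi diagrams in ℝ³ for lines in a single ruling of a regulus. arXiv:2608.27114, 2026.
11. M. Sharir. Almost tight upper bounds for lower envelopes in higher dimensions. *Discrete Comput. Geom.* 12, 1994.
12. J. Viro, O. Viro. Configurations of skew lines. arXiv:math/0611374.

## Appendix A. Realizing the 18 types

*Proof of Lemma 10.* By Lemma 9, it suffices to find a quadruple with at most $V$ vertices. Independently of the labelling, Table 3 gives these values of $V$:

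- **A.** It is 6 if the pair with the exceptional sign is heavy, and 8 otherwise.
- **B.** The two pairs with the minority sign form a path. It is 6 if the endpoints of this path form a heavy pair, and 4 otherwise.
- **C** and **E.** It is 2 and 4 respectively.
- **D.** It is twice the number of heavy pairs that avoid the uniform line.

For $V=8$, any quadruple of the type will do. Otherwise we use the fact that isolated nonreal solutions of (1) persist under small perturbations. So it suffices to find a possibly degenerate quadruple in the closure of the type with $8-V$ isolated nonreal solutions. Ties between sums $a_i+a_j$ can be broken at will, by the parametrization in Lemma 4.

Three of the five calculations use the family
$$\ell_{1,2}=(0,\pm\beta,0)+\mathbb R(\pm1,0,1),\qquad \ell_{3,4}=(x_0\pm\gamma,0,z_0)+\mathbb R(0,\pm\kappa,1).$$
Here $v_{1,2}=(\pm1,0,1)$ and $v_{3,4}=-(0,\pm\kappa,1)$. For $\kappa=2$, the pair 34 is heavy and the other two comparisons are ties. For $\kappa=1$, all three are ties. We have
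$$w_{12}=-4\beta,\qquad w_{34}=4\kappa\gamma,$$
$$w_{13},w_{23}=\beta-\kappa(\gamma+x_0\mp z_0),\qquad w_{14},w_{24}=\beta-\kappa(\gamma-x_0\pm z_0).$$
With $X=x-x_0$ and $Z=z-z_0$, system (1) becomes
$$xz=-2\beta y,\qquad \kappa yZ=-(1+\kappa^2)\gamma X,\qquad \frac{x^2+z^2}{2}+\frac{\kappa^2(y^2-Z^2)}{1+\kappa^2}-X^2=\gamma^2-\beta^2 .$$

**1. Classes A and C.** Let $\kappa=2$, $x_0=z_0=0$, $\gamma=3$ and $\beta=\pm1$. There are two solutions with $x=y=0$ and $3z^2=10(\beta^2-\gamma^2)<0$. The other four have $z^2=5\beta\gamma$ and $x^2=\beta(2\beta+\gamma)\neq0$.

For $\beta=1$, the only positive pair is 34, and it is heavy. This is class A with two nonreal solutions. For $\beta=-1$, the positive pairs are 12 and 34. This is class C with six nonreal solutions, and the ties give both a star and a triangle.

**2. Class B, and class D with $V=4,6$.** Let $\beta=\kappa$, $\gamma=\pm1$, $x_0=3$ and $z_0=0$. For $\gamma=-1$ the positive pairs are $14,24$, which is class B. For $\gamma=1$ they are $14,24,34$, which is class D.

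For $x\ne0$, the system reduces to
$$y=-\frac{xz}{2\kappa},\qquad z^2=\frac{2(1+\kappa^2)\gamma X}{x},\qquad (x-\gamma X)(x^2+2\gamma xX+2\kappa^2-2)=0 .$$
We use the roots of the last factor.

- For $\kappa=2$, they are $x=3\pm\sqrt{15}$ in class B, both with $z^2<0$, and $x=1\pm\sqrt{-1}$ in class D. Each case has four nonreal solutions. This covers class B with 12 light, and class D with heavy pairs $34,13,23$.
- For $\kappa=1$, the nonzero root is $x=6$ in class B and $x=2$ in class D. Both have $z^2=-2$, giving two nonreal solutions. All choices of heavy pairs are available, so this covers the types with $V=6$.

**3. Class E.** Let $\kappa=z_0=1$ and $\beta=\gamma=x_0=0$. The system is
$$xz=y(z-1)=y^2-x^2+2z-1=0 .$$
It has the four isolated nonreal solutions $(0,\pm\sqrt{-1},1)$ and $(\pm\sqrt{-1},0,0)$. For small $\beta,\gamma>0$, the positive pairs are $13,24,34$, which is class E. All choices of heavy pairs are available.

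**4. Class D with $V=2$.** Keep $\ell_1,\ell_2$ with $\beta=1$. Let $\ell_3$ pass through $(1,0,0)$ with $v_3=(0,-\delta,0)$, and let $\ell_4$ pass through the origin with $v_4=(0,\delta,-2)$.

For small $\delta>0$, the heavy pairs are $12,14,24$, and
$$(w_{12},w_{13},w_{23},w_{14},w_{24},w_{34})=(-4,-\delta,-\delta,2,2,2\delta).$$
This is the required type. In the limit $\delta\to0$, system (1) becomes
$$y=-xz/2,\qquad z^2=x^2-2,\qquad h(x):=x^4-6x^2+8x+4=0 .$$
We have $h'=4(x-1)^2(x+2)$ and $h(-1)<0<h(0)$. So $h$ has two nonreal roots and two real roots, one of which lies in $(-1,0)$. That root has $z^2<0$. Together with the two nonreal roots, it gives six nonreal solutions.

**5. Class D with $V=0$.** Let $\ell_4$ be the $z$-axis. Let $\ell_1,\ell_2,\ell_3$ be the rotations of $(0,1,0)+\mathbb R(1,0,1)$ about it by multiples of $2\pi/3$. The lengths $a_i$ are $\sqrt2,\sqrt2,\sqrt2,3$, so the heavy pairs form the star at 4. By symmetry and $\sum w_{ij}=0$, the pairs containing 4 have one sign and the other pairs have the opposite sign.

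In cylindrical coordinates, a vertex would satisfy
$$1+\frac{z^2}{2}-\frac{r^2}{4}=r(2\sin\theta+z\cos\theta)+\frac{r^2}{4}\cos2\theta$$
at the three angles $\theta=\theta_0+2\pi m/3$. Averaging over them gives $r^2=4+2z^2$.

At these angles $\cos2\theta=\cos(\theta-3\theta_0)$. So the right side is a sum of two sinusoids in $\theta$ that cancel at three equally spaced angles, and their amplitudes must be equal. This gives $r^2=64+16z^2$, a contradiction. Hence there is no vertex, and (G2) holds vacuously. ∎
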